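\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hh}{\widehat h}
\newcommand{\hP}{\widehat P}
\newcommand{\bh}{\overline h}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\card}{card}
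\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[The entropy defect and large deviation principles]{The entropy defect and large deviation principles\\ for coarse expanding systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D35; Secondary: 37A35, 37A50, 37B10, 37F10, 57M12}
\keywords{expanding Thurston map, coarse expanding system, upper semi-continuity, tail entropy, entropy density, large deviation principles}

\begin{abstract}
Z.~Li and X.~Shi proved level-2 large deviation principles for all expanding Thurston maps, with a rate function defined through the upper semi-continuous envelope of the entropy map. We compute this envelope: it equals $h_\mu(f)+\int\log\deg_f\dd\mu$. We also determine the tail entropy, the symbolic extension entropy, and all limits of entropies of ergodic measures.

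The method applies to every metrizable branched covering that satisfies the expansion and irreducibility axioms of P.~Ha\"issinsky and K.~M.~Pilgrim. For these systems we prove large deviation principles with an explicit rate function, for all continuous potentials and with no hypothesis on the branch set or on the degrees of the iterates. The formula for the envelope holds when the branch set is countable or the post-branch set is not dense, and we show by an example that it fails in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An expanding Thurston map is a postcritically-finite branched covering of a topological $2$-sphere whose iterated pullbacks of a suitable finite cover shrink to points. M.~Bonk and D.~Meyer \cite{BM17} studied these maps as topological models of postcritically-finite rational maps with empty Fatou set. P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09} axiomatized the same kind of expansion for branched coverings of general spaces. In contrast with rational maps, such a system can have a periodic critical point in its chaotic set. The local degrees of its iterates then grow exponentially.

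The effect of this growth on the ergodic theory has been examined in several papers. Z.~Li \cite{Li18} constructed the equilibrium states of H\"older potentials for expanding Thurston maps. In \cite{Li15} he showed that the tail entropy vanishes exactly when no critical point is periodic, and he deduced level-2 large deviation principles in that case. Z.~Li and X.~Shi \cite{LS24} proved that a periodic critical point destroys the upper semi-continuity of entropy, that ergodic measures are nevertheless entropy-dense, and that the large deviation principles persist. Their rate function is the lower semi-continuous regularization of $P(f,\phi)-h_\mu(f)-\int\phi\dd\mu$. They bound the defect of semi-continuity from below at each critical cycle, but they do not determine the regularization.

Less is known beyond Thurston maps. T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ21} proved existence and uniqueness of equilibrium states when the branch set is finite, provided that no critical point is periodic or that the system lives in the $2$-sphere. Z.~Li and H.~Zheng \cite{LZ23} obtained a level-2 large deviation principle for iterated preimages and H\"older potentials. They assume a finite branch set, strong path-connectedness, metric distortion bounds, and the Degree axiom of \cite{HP09}, which bounds the local degrees of all iterates. They raise the problem of removing the Degree axiom without the use of Markov partitions \cite[Subsection~1.2]{LZ23}.

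In this paper we find the rate function of \cite{LS24} in closed form, and we solve the problem of \cite{LZ23} without any of the four assumptions just listed.

\subsection{Main results}\label{sub:main}

The envelope of the entropy map is
\[
\bh(\mu):=\inf_{\G\ni\mu}\ \sup_{\nu\in\G}h_\nu(f),
\]
where $\G$ runs over the open neighborhoods of $\mu$ in the space of invariant probability measures. For Thurston maps our answer is the following.

\begin{theorem}\label{thm:thurston}
Let $f\colon S^2\to S^2$ be an expanding Thurston map. Then for each $\mu\in\M(S^2,f)$,
\[
\bh(\mu)=h_\mu(f)+\sum_{c\in\crit f}\mu(\{c\})\log\deg_f(c).
\]
Hence the rate function in \cite[Theorem~1.3]{LS24} takes at $\mu$ the value
\[
P(f,\phi)-h_\mu(f)-\int\phi\dd\mu-\sum_{c\in\crit f}\mu(\{c\})\log\deg_f(c).
\]
The tail entropy of $f$ is the maximum of $\frac1n\log\deg_{f^n}(p)$ over all $n\in\N$ and $p\in\Fix(f^n)$.
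\end{theorem}

By a \emph{coarse expanding system} we mean a finite branched covering of metrizable spaces that satisfies the Expansion and Irreducibility axioms of \cite{HP09} (Definition~\ref{def:system}). We write $X$ for its repellor and $B_f:=\{x\in X:\deg_f(x)>1\}$ for its branch set. For $\mu\in\M(X,f)$ and $\phi\in C(X)$, put
\begin{equation}\label{eq:hat}
\hh(\mu):=h_\mu(f)+\int\log\deg_f\dd\mu,\qquad
\hP(\phi):=\sup_{\mu\in\M(X,f)}\Bigl(\hh(\mu)+\int\phi\dd\mu\Bigr).
\end{equation}
We call the branch set \emph{negligible} if $\mu(B_f)=0$ for every ergodic measure $\mu$ whose support is $X$. By Lemma~\ref{lem:negligible}, this holds if $B_f$ is countable and $X$ is not a point, if the post-branch set is not dense, or if the Degree axiom holds. It therefore covers expanding Thurston maps, their products, and the metrizable systems of \cite{DPTUZ21,LZ23}.

\subsubsection*{Upper semi-continuity of entropy}

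Denote the tail entropy by $h^*(f)$ and the symbolic extension entropy by $h_{\mathrm{sex}}$ (see Subsection~\ref{sub:thermo}).

\begin{theorem}\label{thm:usc}
For every coarse expanding system, $\hh$ is affine and upper semi-continuous. If the branch set is negligible, then
\begin{enumerate}
\item $\bh=h_{\mathrm{sex}}=\hh$ on $\M(X,f)$, and $P(f,\phi)=\hP(\phi)$ for each $\phi\in C(X)$;
\item $h^*(f)=\max\bigl\{\int\log\deg_f\dd\mu:\mu\in\M(X,f)\bigr\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:equiv}
For a coarse expanding system with negligible branch set, the following are equivalent:
\begin{enumerate}
\item $\mu(B_f)=0$ for each $\mu\in\M(X,f)$;
\item the entropy map is upper semi-continuous;
\item $h^*(f)=0$;
\item every continuous potential has an equilibrium state.
\end{enumerate}
When $B_f$ is countable, \textup{(i)} says that $B_f$ contains no periodic point.
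\end{corollary}

For Thurston maps, the equivalence of (i), (ii), and (iii), and the fact that they imply (iv), are contained in \cite{Li15,LS24}. The remaining implication shows that the existence theorem for equilibrium states in \cite{Li15} cannot be extended to any map with a periodic critical point.

\subsubsection*{Entropy density of ergodic measures}

The next theorem lists all possible limits of entropy. The choice $t=h_\mu(f)$ gives the entropy density of \cite[Theorem~1.2]{LS24}.

\begin{theorem}\label{thm:density}
Consider a coarse expanding system with negligible branch set, $\mu\in\M(X,f)$, and $t\in\R$. There are ergodic measures $\nu_k\to\mu$ with $h_{\nu_k}(f)\to t$ if and only if $0\le t\le\hh(\mu)$.
\end{theorem}

\subsubsection*{Level-2 large deviation principles}

Write $V_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$. For $\phi\in C(X)$, define the transfer operator
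\[
\LL_\phi g(y):=\sum_{x\in f^{-1}(y)}\deg_f(x)e^{\phi(x)}g(x)
\]
on $C(X)$, and define $I_\phi\colon\PP(X)\to[0,+\infty]$ by
\begin{equation}\label{eq:rate}
I_\phi(\mu):=\begin{cases}\hP(\phi)-h_\mu(f)-\int(\phi+\log\deg_f)\dd\mu&\text{if }\mu\in\M(X,f),\\+\infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:ldp}
Consider a coarse expanding system, a potential $\phi\in C(X)$, and points $x_n\in X$. Let $w_n=\deg_{f^n}$ or, if the branch set is negligible, let $w_n$ be any function with $1\le w_n\le\deg_{f^n}$. For large $n$, form the following probability measures on $\PP(X)$, where $Z_n$ and $Z_n(x_n)$ are the normalizing sums.

\smallskip
\textbf{Birkhoff averages.} $\Xi_n:=(V_n)_*m$, where $m\in\PP(X)$ is any eigenmeasure of $\LL_\phi^*$.

\smallskip
\textbf{Periodic points.} $\Omega_n:=Z_n^{-1}\sum_{p\in\Fix(f^n)}w_n(p)e^{S_n\phi(p)}\delta_{V_n(p)}$.

\smallskip
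\textbf{Iterated preimages.} $\Omega_n(x_n):=Z_n(x_n)^{-1}\sum_{y\in f^{-n}(x_n)}w_n(y)e^{S_n\phi(y)}\delta_{V_n(y)}$.

\smallskip
\begin{enumerate}
\item The three sequences satisfy a large deviation principle with rate function $I_\phi$. Both $\frac1n\log Z_n$ and $\frac1n\log Z_n(x_n)$ tend to $\hP(\phi)$. If a convex open set $\G\subseteq\PP(X)$ meets $\M(X,f)$, then for each of the three sequences the masses of $\G$ and of $\overline\G$ have exponential rate $-\inf_\G I_\phi$.
\item If $\phi$ has summable variation, then $I_\phi$ has a unique zero $\mu_\phi$, and \textup{(i)} also holds for $\Xi_n:=(V_n)_*\mu_\phi$. All these sequences converge to $\delta_{\mu_\phi}$, so their barycenters converge to $\mu_\phi$. If moreover the branch set is negligible, then $\mu_\phi$ is the unique equilibrium state of $\phi$.
\end{enumerate}
\end{theorem}

Summable variation is defined in Subsection~\ref{sub:systems}. It holds for functions that are H\"older continuous for a visual metric or, more generally, for an exponentially contracting metric in the sense of \cite{DPTUZ21}. Thus Theorems~\ref{thm:usc} and~\ref{thm:ldp} contain \cite[Theorem~1.3]{LS24}. Part~(ii) also frees the existence and uniqueness statement of \cite[Theorem~1.1]{DPTUZ21} from the exclusion of periodic critical points. For Thurston maps, the extension from H\"older to continuous potentials is a routine consequence of \cite{LS24} and Varadhan's lemma; the new point there is the formula \eqref{eq:rate}.

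It is natural to hope that $\bh=\hh$ for every coarse expanding system. This identity is exactly what the use of arbitrary weights requires, and it can fail.

\begin{theorem}\label{thm:criterion}
For a coarse expanding system, the following are equivalent:
\begin{enumerate}
\item $\bh=\hh$;
\item $P(f,\phi)=\hP(\phi)$ for each $\phi\in C(X)$;
\item Theorem~\textup{\ref{thm:ldp}~(i)} holds for all $\phi\in C(X)$, all points $x_n$, and all weights $1\le w_n\le\deg_{f^n}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:example}
For each $\varepsilon>0$ there is a coarse expanding system $f\colon X\to X$ of degree $4$ on a locally connected continuum with $h_{\mathrm{top}}(f)\le\log2+\varepsilon$ and $\bh\ne\hh$. For this system, $I_0$ differs from $h_{\mathrm{top}}(f)-\bh$ on $\M(X,f)$, and for $\phi=0$, $w_n=1$, and suitable points $x_n$, the measures $\Omega_n(x_n)$ violate the large deviation upper bound with rate function $I_0$.
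\end{theorem}

So in general the correct rate function is \eqref{eq:rate}, and not the regularization of the free energy.

\subsection{Strategy and organization}

We construct a semiconjugacy $\pi$ from a mixing subshift of finite type onto $X$ that sends each fiber of the shift onto a fiber of $f$, with the right multiplicities. It is a version of the geometric coding tree of F.~Przytycki \cite{Pr85}, which was adapted to coarse expanding systems in \cite{DPTUZ21} and used in \cite{LS24} to prove that the rate function has a unique zero. The tree in \cite{DPTUZ21} is grown by lifting paths that avoid the post-branch set. We match preimages inside pullbacks of open sets instead, so nothing has to be avoided.

The central step is Theorem~\ref{thm:lift}: the largest entropy of a lift of $\mu$ under $\pi$ is exactly $\hh(\mu)$. Its lower bound uses M.~Misiurewicz's method for the variational principle. Upper semi-continuity of $\hh$ and the large deviation principle for preimages then descend from the subshift. Periodic points are reduced to preimages by an exact local count, in the spirit of the global count for Thurston maps in \cite{Li16}. To change the weights, we observe that an orbit segment distributed like $\mu$ has local degree at most about $\exp(n\int\log\deg_f\dd\mu)$.

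The integral of $\log\deg_f$ already occurs in \cite[Chapter~3]{HP09}, in an entropy estimate for the measure of constant Jacobian. For an arbitrary transfer operator, the Legendre dual of the logarithm of the spectral radius is the $t$-entropy of A.~B.~Antonevich, V.~I.~Bakhtin, and A.~V.~Lebedev \cite{ABL11}; see \cite{BL21} for comparisons with $\bh$. Theorem~\ref{thm:ldp} identifies the $t$-entropy of $\LL_0$ with $\hh$.

Sections~\ref{sec:notation}--\ref{sec:assumptions} contain notation, background, and the standing assumptions. Section~\ref{sec:usc} gives the coding and proves Theorems~\ref{thm:thurston} and~\ref{thm:usc} and Corollary~\ref{cor:equiv}. Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}, Theorems~\ref{thm:ldp} and~\ref{thm:criterion} in Section~\ref{sec:ldp}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Notation}\label{sec:notation}

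We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $(X,\rho)$ be a compact metric space and $f\colon X\to X$ a continuous map. Then $C(X)$ is the space of real continuous functions, $\PP(X)$ is the space of Borel probability measures with the weak$^*$ topology, and $\M(X,f)$ is the subset of invariant measures. We put $S_n\phi:=\sum_{j=0}^{n-1}\phi\circ f^j$, and $\Fix(f^n)$ is the set of fixed points of $f^n$.

We metrize $\PP(X)$ by the Kantorovich distance $D$, so that
\[
D(V_n(x),V_n(x'))\le\frac1n\sum_{j=0}^{n-1}\rho(f^j(x),f^j(x')).
\]
The closed $r$-neighborhood of $A\subseteq\PP(X)$ is $A^r$. The functions $\mu\mapsto h_\mu(f)$, $\bh$, and $\hh$ are extended by $-\infty$ outside $\M(X,f)$. The symbols $H(\cdot)$ and $H(\cdot\mid\cdot)$ denote the entropy and the conditional entropy of a random variable with finitely many values. We identify a finite partition with the map that sends a point to its atom.

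\section{Preliminaries}

\subsection{Thermodynamic formalism}\label{sub:thermo}

We refer to \cite{Wa82} for entropy and pressure. The entropy map is affine, and $P(f,\phi)=\sup_\mu\bigl(h_\mu(f)+\int\phi\dd\mu\bigr)$. An \emph{equilibrium state} is a measure attaining this supremum. The supremum is unchanged if $h_\mu(f)$ is replaced by $\bh(\mu)$.

Put $\rho_n(x,x'):=\max_{0\le j<n}\rho(f^j(x),f^j(x'))$. Let $R_n(x,\varepsilon,\delta)$ be the least number of sets of $\rho_n$-diameter at most $\delta$ that cover $\{x':\rho_n(x,x')\le\varepsilon\}$. The \emph{tail entropy} is
\[
h^*(f):=\lim_{\varepsilon\to0}\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup_{x\in X}R_n(x,\varepsilon,\delta).
\]
M.~Misiurewicz \cite{Mi76} proved that
\begin{equation}\label{eq:mis}
\bh(\mu)\le h_\mu(f)+h^*(f)\qquad\text{for each }\mu\in\M(X,f).
\end{equation}

A \emph{symbolic extension} is a subshift $(Y,S)$ over a finite alphabet together with a semiconjugacy $\pi$ of $Y$ onto $X$. Its extension entropy is $h^\pi(\mu):=\max\{h_\nu(S):\nu\in\M(Y,S),\ \pi_*\nu=\mu\}$, and $h_{\mathrm{sex}}(\mu)$ is the infimum of $h^\pi(\mu)$ over all symbolic extensions \cite{BD04}. The entropy map of a subshift is upper semi-continuous, so by compactness $h^\pi$ is upper semi-continuous. Since $h^\pi(\mu)\ge h_\mu(f)$, we have
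\begin{equation}\label{eq:sex}
\bh\le h_{\mathrm{sex}}\le h^\pi.
\end{equation}

\subsection{Coarse expanding systems}\label{sub:systems}

Let $f\colon Y\to Z$ be a continuous map of locally compact metric spaces with $d:=\sup_z\card f^{-1}(z)<\infty$. The \emph{local degree} $\deg_f(y)$ is the infimum of $\sup_z\card(U\cap f^{-1}(z))$ over the neighborhoods $U$ of $y$. Following \cite[Section~2.1]{HP09}, we call $f$ a \emph{finite branched covering of degree $d$} if two conditions hold:
\begin{itemize}
\item for each $z\in Z$, the measure $f^*\delta_z:=\sum_{y\in f^{-1}(z)}\deg_f(y)\delta_y$ has mass $d$;
\item each $y\in Y$ has a compact neighborhood $U$ such that $f^*\delta_z(U)=\deg_f(y)$ for all $z$ near $f(y)$.
\end{itemize}
Such a map is open, closed, proper, and onto, and local degrees multiply under composition \cite[Section~2.1]{HP09}. It follows from the second condition that $z\mapsto f^*\delta_z$ is continuous, and that each $y$ has a neighborhood in which every fiber has total multiplicity at most $\deg_f(y)$. In particular, $\deg_f$ is upper semi-continuous.

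Suppose that $Y$ is locally connected and that $G\subseteq Z$ is open and connected. A component $A$ of $f^{-1}(G)$ is called a \emph{pullback} of $G$. It is open, and it is closed in $f^{-1}(G)$. Hence $f^*\delta_z(A)$ does not depend on $z\in G$. We denote this positive integer by $\deg(f|_A)$. In particular, $f(A)=G$.

\begin{definition}\label{def:system}
Let $(W_0,\rho)$ be a locally compact, locally connected metric space with finitely many components, and let $W_1\subseteq W_0$ be open with compact closure. Let $f\colon W_1\to W_0$ be a finite branched covering of degree $d\ge2$. Put $W_n:=f^{-n}(W_0)$, and call $X:=\bigcap_nW_n$ the \emph{repellor}. We say that $f$ is a \emph{coarse expanding system} if the following axioms hold.

\emph{Expansion.} There is a finite cover $\U_0$ of $X$ by connected open subsets of $W_1$, each meeting $X$, with the following property. If $\U_n$ is the family of pullbacks of members of $\U_0$ under $f^n$, then $\Delta_n:=\max_{U\in\U_n}\diam U$ tends to $0$.

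\emph{Irreducibility.} For each non-empty relatively open set $A\subseteq X$, there is $n\in\N$ with $f^n(A)=X$.
\end{definition}

By properness, $\overline{W_{n+1}}$ is a compact subset of $W_n$. So $X$ is compact and non-empty, $f^{-1}(X)=X=f(X)$, and every neighborhood of $X$ contains $W_n$ for large $n$. Each $\U_n$ covers $X$, and its members meet $X$. All ergodic notions refer to $f|_X$.

For $x,x'\in W_0$, write $x\approx_nx'$ if both points lie in one member of $\U_m$ for some $m\ge n$. A function $\phi\in C(X)$ has \emph{summable variation} if
\[
\sum_{n\ge0}\var_n\phi<\infty,\qquad\text{where }\var_n\phi:=\sup\{|\phi(x)-\phi(x')|:x,x'\in X,\ x\approx_nx'\}.
\]

An expanding Thurston map is a coarse expanding system with $W_0=W_1=X=S^2$. Indeed, take for $\U_0$ the $0$-flowers. Then $\U_n$ consists of the $n$-flowers, whose diameters in a visual metric decay exponentially, and the map is eventually onto \cite[Chapters~5, 6, and~8]{BM17}.

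\begin{lemma}\label{lem:negligible}
The branch set of a coarse expanding system is negligible in each of these cases:
\begin{enumerate}
\item $B_f$ is countable and $X$ is not a point;
\item the closure $P_f$ of $\bigcup_{n\in\N}f^n(B_f)$ is not $X$;
\item $\sup_n\sup_X\deg_{f^n}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be ergodic with support $X$. (i) If $\mu$ has an atom, then it is carried by a periodic orbit. So $X$ is finite, and by irreducibility it is a point. (ii) Since $f(P_f)\subseteq P_f$, ergodicity gives $\mu(P_f)\in\{0,1\}$, and the value $1$ is excluded by the full support. Hence $\mu(B_f)\le\mu(f^{-1}(P_f))=0$. (iii) The numbers $n\int\log\deg_f\dd\mu=\int\log\deg_{f^n}\dd\mu$ are bounded.
\end{proof}

\subsection{Subshifts of finite type}\label{sub:sft}

Let $\sigma\colon\Sigma\to\Sigma$ be a topologically mixing one-sided subshift of finite type. For a word $u$, let $[u]$ be its cylinder. We use three classical facts.
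\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Let $\nu_n\in\PP(\Sigma)$, and suppose that $\frac1n\sum_{j<n}\sigma^j_*\nu_n\to\tmu$ along a subsequence. Then $\tmu$ is invariant, and $h_{\tmu}(\sigma)\ge\limsup\frac1nH_{\nu_n}(\omega_0\cdots\omega_{n-1})$ along that subsequence \cite[proof of Theorem~8.6]{Wa82}.
\item\label{S2} Measures on periodic orbits are dense in $\M(\Sigma,\sigma)$ \cite{Si74}. Each invariant measure is also a limit, with convergence of entropies, of fully supported ergodic measures. (Mix it with a small multiple of the Parry measure, and take the $k$-step Markov approximations.)
\item\label{S3} A potential $\Phi$ of summable variation has a unique equilibrium state. This measure is ergodic and fully supported, and it has a positive continuous density with respect to an eigenmeasure of the transfer operator of $\Phi$ \cite{Wa75}.
\end{enumerate}

\section{The Assumptions}\label{sec:assumptions}

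The following conventions are in force in Sections~\ref{sec:usc}--\ref{sec:ldp}.
\begin{enumerate}[label=(\arabic*)]
\item $f\colon W_1\to W_0$ is a coarse expanding system of degree $d$, with repellor $X$ and covers $\U_n$.
\item $\delta_0>0$ is so small that each closed ball $\overline B(x,\delta_0)\subseteq W_0$ with $x\in X$ lies in a member of $\U_0$.
\end{enumerate}
Negligibility of the branch set is assumed only where it is stated.

\section{Upper semi-continuity}\label{sec:usc}

\subsection{A coding that preserves multiplicities}

We begin with a standard consequence of expansion; compare \cite[Proposition~2.4.1]{HP09}.

\begin{lemma}\label{lem:chain}
For each $k\in\N$ there is $N(k)\in\N$ such that, for all $n\in\N_0$, the relations $x_{i-1}\approx_{n+N(k)}x_i$ for $1\le i\le k$ imply $x_0\approx_nx_k$.
\end{lemma}

\begin{proof}
Choose $N(k)$ so that $k\Delta_m<\delta_0$ for all $m\ge N(k)$. The union $A$ of the $k$ sets that witness the relations is connected. The set $f^n(A)$ meets $X$ and has diameter less than $\delta_0$, so it lies in some $U\in\U_0$. Therefore $A$ lies in one pullback of $U$ under $f^n$.
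\end{proof}

\begin{proposition}\label{prop:coding}
There exist a topologically mixing one-sided subshift of finite type $(\Sigma,\sigma)$, a continuous surjection $\pi\colon\Sigma\to X$, and $N_0\in\N$ such that
\begin{enumerate}
\item $\sum_{\omega\in\sigma^{-1}(\tau)}\delta_{\pi(\omega)}=f^*\delta_{\pi(\tau)}$ for each $\tau\in\Sigma$;
\item $\pi(\omega)\approx_{n-N_0}\pi(\omega')$ whenever $\omega$ and $\omega'$ share their first $n\ge N_0$ symbols.
\end{enumerate}
\end{proposition}

\begin{proof}
We say that a family of $d$ points \emph{lists} $f^{-1}(y)$ if the sum of their Dirac masses is $f^*\delta_y$.

\emph{Step 1: the graph.} The vertices are the components $C_1,\dots,C_q$ of $W_0$ that meet $X$. Fix $y_j\in C_j\cap X$. We introduce $d$ edges $e$ ending at $j$, and we attach points $y_e$ to them so as to list $f^{-1}(y_j)$. The edge $e$ starts at the component that contains $y_e$. A path $u$ has a length $|u|$ and an initial vertex $o(u)$; vertices are paths of length $0$. Let $\Sigma$ be the space of infinite paths.

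\emph{Step 2: links.} Choose $n_0$ so that $W_{n_0}$ lies in the $\delta_0/2$-neighborhood of $X$. The map $f^{n_0}$ is closed and finite-to-one. Hence every point of $W_0$ has a connected open neighborhood $G$ whose pullbacks under $f^{n_0}$ have diameter less than $\delta_0/2$. Each of these pullbacks lies in a member of $\U_0$. So for $n\ge n_0$, each pullback of $G$ under $f^n$ lies in a member of $\U_{n-n_0}$.

For each edge $e$, the points $y_{o(e)}$ and $y_e$ lie in the same component of $W_0$. Join them by a finite chain of such neighborhoods. Let $\mathcal F$ be the finite family of all the neighborhoods used, and let $k$ bound the lengths of the chains. Call $x$ and $x'$ \emph{$n$-linked} if there are points $x=x_0,\dots,x_l=x'$ with $l\le k$ such that any two consecutive ones lie in a common pullback under $f^n$ of a member of $\mathcal F$. By Lemma~\ref{lem:chain}, with $N_1:=n_0+N(k)$,
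\begin{equation}\label{eq:linked}
x,x'\text{ are $n$-linked and }n\ge N_1\quad\Longrightarrow\quad x\approx_{n-N_1}x'.
\end{equation}
If two points lie in a connected open set $A$, then each pullback of $A$ under $f$ contains equally many preimages of both, counted with multiplicity. Applying this along a chain gives the following \emph{matching property}. If $x$ and $x'$ are $n$-linked and $(a_e)$ lists $f^{-1}(x)$, then there is a list $(a'_e)$ of $f^{-1}(x')$ with $a_e$ and $a_e'$ being $(n+1)$-linked for each $e$.

\emph{Step 3: the tree.} We assign a point $z(u)\in X$ to each finite path $u$ so that
\begin{enumerate}[label=(\alph*)]
\item the points $z(eu)$, where $e$ runs over the edges ending at $o(u)$, list $f^{-1}(z(u))$;
\item $z(u)$ and $z(ub)$ are $|u|$-linked for each edge $b$ that continues $u$.
\end{enumerate}
Start with $z(j):=y_j$ and $z(e):=y_e$. Suppose that $z$ is defined on paths of length at most $n\ge1$, and let $ub$ have length $n$. The points $z(u)$ and $z(ub)$ are $(n-1)$-linked, and $(z(eu))_e$ lists $f^{-1}(z(u))$. The matching property provides a list $(z(eub))_e$ of $f^{-1}(z(ub))$ with $z(eub)$ being $n$-linked to $z(eu)$. This completes the induction.

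By (b), $z(u)\in C_{o(u)}$. For large $n$, irreducibility gives each $y_j$ a preimage under $f^n$ in each $C_i$. By (a), this preimage is $z(u)$ for a path $u$ of length $n$ ending at $j$, and then $o(u)=i$. So the graph is primitive, and $\Sigma$ is topologically mixing.

\emph{Step 4: the limit.} For $\omega\in\Sigma$, put $z_n(\omega):=z(\omega_0\cdots\omega_{n-1})$. Set $L:=N(2)$ and $c:=N_1+N(L)$. By (b), \eqref{eq:linked}, and Lemma~\ref{lem:chain}, we have $z_n\approx_{n-c}z_m$ whenever $c\le n\le m\le n+L$. We claim that
\begin{equation}\label{eq:tail}
z_n\approx_{n-c-L}z_m\qquad\text{for all }m\ge n\ge c+L.
\end{equation}
We argue by induction on $m-n$; the case $m-n\le L$ is already known. If $m-n>L$, then $z_n\approx_{n-c}z_{n+L}$, and $z_{n+L}\approx_{n-c}z_m$ by the induction hypothesis. Lemma~\ref{lem:chain} for two links gives \eqref{eq:tail}.

Hence $\pi(\omega):=\lim_nz_n(\omega)$ exists. Since $\U_n$ is an open cover of $X$, we have $\pi(\omega)\approx_nz_m(\omega)$ for large $m$. Suppose that $\omega$ and $\omega'$ share their first $n$ symbols. Lemma~\ref{lem:chain}, applied to the points $\pi(\omega),z_m(\omega),z_n(\omega),z_m(\omega'),\pi(\omega')$, gives (ii) with $N_0:=c+L+N(4)$. In particular, $\pi$ is continuous. Passing to the limit in (a) gives (i), because $y\mapsto f^*\delta_y$ is continuous. Finally, $\pi(\Sigma)$ is compact and contains all preimages of its points. By irreducibility it is dense in $X$, so it equals $X$.
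\end{proof}

We fix $\Sigma$ and $\pi$ from now on. By (i), $f\circ\pi=\pi\circ\sigma$, and by induction
\begin{equation}\label{eq:fiber}
\sum_{\omega\in\sigma^{-n}(\tau)}\delta_{\pi(\omega)}=\sum_{x\in f^{-n}(\pi(\tau))}\deg_{f^n}(x)\,\delta_x\qquad(\tau\in\Sigma,\ n\in\N).
\end{equation}
Put $b_k:=\max_{|u|=k}\diam\pi([u])$. This sequence is non-increasing and tends to $0$.

\subsection{The entropy of lifts}

A \emph{lift} of $\mu\in\M(X,f)$ is a measure $\tmu\in\M(\Sigma,\sigma)$ with $\pi_*\tmu=\mu$.

\begin{theorem}\label{thm:lift}
For each $\mu\in\M(X,f)$, the maximum of $h_{\tmu}(\sigma)$ over all lifts $\tmu$ of $\mu$ is $\hh(\mu)$.
\end{theorem}

\begin{proof}
Let $s(x)$ be the lexicographically least point of $\pi^{-1}(x)$. This defines a Borel section $s\colon X\to\Sigma$.

\emph{Upper bound.} Let $\alpha(x)$ be the least edge $e$ with $\pi(e\,s(f(x)))=x$; it exists by \eqref{eq:fiber}. Then $\alpha$ is a finite Borel partition of $X$, and $x$ is determined by $\alpha(x)$ and $f(x)$. Let $\omega$ be a random sequence whose law is a lift $\tmu$, and put $x:=\pi(\omega)$. We have
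\[
h_{\tmu}(\sigma)=H(\omega_0\mid\sigma\omega)\le H(\alpha(x)\mid\sigma\omega)+H(\omega_0\mid\alpha(x),\sigma\omega).
\]
The variables $\alpha(f^j(x))$, $j\ge1$, are functions of $\sigma\omega$. So the first term is at most $h_\mu(f,\alpha)\le h_\mu(f)$. The pair $(\alpha(x),\sigma\omega)$ determines $x$, and by \eqref{eq:fiber} it leaves at most $\deg_f(x)$ possibilities for $\omega_0$. So the second term is at most $\int\log\deg_f\dd\mu$. Thus $h_{\tmu}(\sigma)\le\hh(\mu)$.

\emph{Lower bound.} Fix $n$, and let $x$ be a random point with law $\mu$. By \eqref{eq:fiber}, exactly $\deg_{f^n}(x)$ sequences $\omega\in\sigma^{-n}(s(f^n(x)))$ satisfy $\pi(\omega)=x$. Choose one of them uniformly at random. Let $\nu_n$ be its law, and put $u:=\omega_0\cdots\omega_{n-1}$. Then $\pi_*\nu_n=\mu$ and
\[
H(u\mid x)=\int\log\deg_{f^n}\dd\mu=n\int\log\deg_f\dd\mu.
\]
Let $\beta$ be a finite Borel partition of $X$ whose atoms have $\mu$-null boundaries. Put $Y_j:=\beta(f^j(x))$ and $Y:=(Y_0,\dots,Y_{n-1})$. Since $Y$ is a function of $x$,
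\begin{equation}\label{eq:count}
H(u)=H(Y)+H(u\mid Y)-H(Y\mid u)\ge nh_\mu(f,\beta)+n\int\log\deg_f\dd\mu-\sum_{j=0}^{n-1}H(Y_j\mid u).
\end{equation}
The point $f^j(x)$ lies in $\pi([\omega_j\cdots\omega_{n-1}])$. This set depends only on $u$ and has diameter at most $b_{n-j}$. So $Y_j$ can be predicted from $u$, with an error only when $f^j(x)$ is within distance $b_{n-j}$ of an atom other than its own. As $f^j(x)$ has law $\mu$, the probability of this event depends only on $n-j$, and it tends to $0$ as $n-j\to\infty$. By Fano's inequality, the sum in \eqref{eq:count} is $o(n)$.

Let $\tmu$ be a limit point of $\frac1n\sum_{j<n}\sigma^j_*\nu_n$. It is a lift of $\mu$, and \ref{S1} gives $h_{\tmu}(\sigma)\ge h_\mu(f,\beta)+\int\log\deg_f\dd\mu$. The measure $\tmu$ does not depend on $\beta$. Letting the diameter of $\beta$ tend to $0$, we obtain $h_{\tmu}(\sigma)\ge\hh(\mu)$ by \cite[Theorem~8.3]{Wa82}.
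\end{proof}

\subsection{The envelope and the tail entropy}

\begin{lemma}\label{lem:approx}
Suppose that the branch set is negligible. For each $\tmu\in\M(\Sigma,\sigma)$ there are ergodic measures $\nu_k\to\pi_*\tmu$ with $h_{\nu_k}(f)\to h_{\tmu}(\sigma)$.
\end{lemma}

\begin{proof}
By \ref{S2}, there are fully supported ergodic measures $\widetilde\nu_k\to\tmu$ whose entropies tend to $h_{\tmu}(\sigma)$. The measure $\nu_k:=\pi_*\widetilde\nu_k$ is ergodic with support $X$, so $\nu_k(B_f)=0$. By Theorem~\ref{thm:lift},
\[
h_{\nu_k}(f)\le h_{\widetilde\nu_k}(\sigma)\le\hh(\nu_k)=h_{\nu_k}(f).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tail}
We have $h^*(f)\le\max\{\int\log\deg_f\dd\mu:\mu\in\M(X,f)\}$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and $g\in C(X)$ with $g\ge\log\deg_f$. Each $x_0\in X$ has a neighborhood on which $g>g(x_0)-\eta$ and in which every fiber has total multiplicity at most $\deg_f(x_0)\le e^{g(x_0)}$. By the Lebesgue number lemma, for all small $\varepsilon>0$,
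\begin{equation}\label{eq:local}
f^*\delta_y\bigl(\overline B(x,2\varepsilon)\bigr)\le e^{g(x)+\eta}\qquad\text{for all }x,y\in X.
\end{equation}
Choose $N$ with $b_N\le\varepsilon$. For each of the $q$ vertices, fix an infinite path that starts there. Use these paths to extend each word $u$ of length $n$ to a sequence $\omega^u\in\Sigma$.

Let $x\in X$. If $\pi([u])$ meets $\{x':\rho_n(x,x')\le\varepsilon\}$, then $\rho(\pi(\sigma^j\omega^u),f^j(x))\le2\varepsilon$ for $0\le j\le n-N$. We count such words by choosing the terminal vertex and then the edges from right to left. There are always at most $d$ choices for the edge in position $j$. If $j\le n-N$, there are at most $e^{g(f^j(x))+\eta}$ choices, by \eqref{eq:fiber} and \eqref{eq:local}. As $g\ge0$, the number of words is at most $qd^Ne^{S_ng(x)+n\eta}$.

Given $\delta>0$, choose $M$ with $b_M\le\delta$. Each cylinder of length $n$ is a union of at most $(qd)^M$ cylinders of length $n+M$, and the images of these have $\rho_n$-diameter at most $\delta$. Therefore
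\[
h^*(f)\le\eta+\limsup_{n\to\infty}\frac1n\max_XS_ng\le\eta+\max_{\mu\in\M(X,f)}\int g\dd\mu.
\]
Now let $\eta\to0$, and let $g$ decrease to the upper semi-continuous function $\log\deg_f$. By compactness of $\M(X,f)$, the last maximum converges to the one in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:usc}]
The function $\hh$ is affine by its definition. Theorem~\ref{thm:lift} says that $\hh=h^\pi$, so $\hh$ is upper semi-continuous, and $\bh\le h_{\mathrm{sex}}\le\hh$ by \eqref{eq:sex}.

Suppose that the branch set is negligible. Lemma~\ref{lem:approx}, applied to a lift of maximal entropy, gives $\bh\ge\hh$. This proves the first half of (i), and the second half follows from the variational principle. By (i) and \eqref{eq:mis}, $h^*(f)\ge\int\log\deg_f\dd\mu$ for each invariant $\mu$. Together with Proposition~\ref{prop:tail}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thurston}]
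The branch set is finite, so Theorem~\ref{thm:usc} applies by Lemma~\ref{lem:negligible}. It gives the formula for $\bh$, and hence the one for the rate function. Every atom of an invariant measure is periodic, and the points of a cycle have equal mass. Thus $\int\log\deg_f\dd\mu$ is the sum, over the cycles $O$ that contain a critical point, of $\mu(O)\frac1n\log\deg_{f^n}(p)$, where $n=\card O$ and $p\in O$. The formula for the tail entropy follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Theorem~\ref{thm:usc} shows that (i), (ii), and (iii) are equivalent, and (ii) implies (iv) by compactness. The last sentence of the corollary holds because atoms of invariant measures are periodic.

Suppose that (i) fails, and take an ergodic $\nu$ with $\nu(B_f)>0$. We follow the Bishop--Phelps method of R.~B.~Israel \cite[Chapter~V]{Is79}. The function $\phi\mapsto\hP(\phi)-\int\phi\dd\nu$ on $C(X)$ is convex, continuous, and bounded below. By the Br\o ndsted--Rockafellar theorem \cite[Section~3]{Ph93}, such a function has subgradients of arbitrarily small norm. So $\hP$ has a subgradient $\mu$ at some $\phi$ with $\|\mu-\nu\|<1$. Since $\hh$ is concave and upper semi-continuous, Legendre duality shows that $\mu$ is an invariant probability measure that maximizes $\hh+\int\phi$.

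The measures $\mu$ and $\nu$ are not mutually singular, and $\nu$ is ergodic. Hence $\mu=a\nu+(1-a)\mu'$ with $a\in(0,1]$ and $\mu'\in\M(X,f)$. As $\hh$ is affine, $\nu$ is also a maximizer. By a theorem of O.~Jenkinson \cite{Je06}, there is $\psi\in C(X)$ such that $\nu$ is the only invariant measure maximizing $\int\psi$. Then $\nu$ is the only maximizer of $\hh+\int(\phi+\psi)$.

Since $P(f,\phi+\psi)=\hP(\phi+\psi)$, an equilibrium state of $\phi+\psi$ would be a maximizer at which $\hh$ equals the entropy. But $h_\nu(f)<\hh(\nu)$, so (iv) fails.
\end{proof}

\section{Entropy density}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The condition is necessary because $0\le h_\nu(f)\le\hh(\nu)$ and $\hh$ is upper semi-continuous.

Conversely, let $t=a\hh(\mu)$ with $a\in[0,1]$, and let $\tmu$ be a lift of $\mu$ with entropy $\hh(\mu)$. By \ref{S2}, there are measures $\lambda_k\to\tmu$ carried by periodic orbits. The measures $\tmu_k:=a\tmu+(1-a)\lambda_k$ have entropy $t$ and converge to $\tmu$. By Lemma~\ref{lem:approx}, there is an ergodic $\nu_k$ with $D(\nu_k,\pi_*\tmu_k)<1/k$ and $|h_{\nu_k}(f)-t|<1/k$. These measures have the required properties.
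\end{proof}

\section{Large deviation principles}\label{sec:ldp}

\subsection{Level-2 large deviation principles}

It is convenient to work with unnormalized measures. Let $\Psi\colon\PP(X)\to[-\infty,+\infty)$ be upper semi-continuous and not identically $-\infty$. We say that a sequence $(\xi_n)$ of finite measures on $\PP(X)$ has \emph{exponent} $\Psi$ if
\[
\liminf_{n\to\infty}\frac1n\log\xi_n(\G)\ge\sup_\G\Psi\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log\xi_n(\K)\le\sup_\K\Psi
\]
for all open sets $\G$ and all closed sets $\K$. A sequence of probability measures satisfies a \emph{large deviation principle with rate function $I$} if it has exponent $-I$. We use the following rules. The first three are normalization, the contraction principle, and Varadhan's lemma \cite[Chapter~4]{DZ09}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $(\xi_n)$ has exponent $\Psi$, then its total mass has exponential rate $\max\Psi$, and the normalized measures have exponent $\Psi-\max\Psi$.
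\item\label{E2} Pushing forward by a continuous map replaces the exponent by its maximum over the fibers.
\item\label{E3} Multiplying $\xi_n$ by the density $\nu\mapsto\exp(n\int\phi\dd\nu)$, where $\phi\in C(X)$, adds $\int\phi\dd\nu$ to the exponent.
\item\label{E4} Suppose that $r_n\to0$ and that $\xi_n(A)\le\xi_n'(A^{r_n})$ for all Borel sets $A$ and all large $n$. Then the lower bound passes from $(\xi_n)$ to $(\xi_n')$, and the upper bound passes from $(\xi_n')$ to $(\xi_n)$.
\end{enumerate}
For \ref{E4}, apply the hypothesis to small balls for the lower bound. For the upper bound, note that $\sup_{\K^r}\Psi$ decreases to $\sup_\K\Psi$ as $r\to0$, by compactness.

We also need the classical large deviation principle on a mixing subshift of finite type.
\begin{enumerate}[label=(S\arabic*),start=4]
\item\label{S4} For any $\tau_n\in\Sigma$, the measures $\sum_{\omega\in\sigma^{-n}(\tau_n)}\delta_{V_n(\omega)}$ on $\PP(\Sigma)$ have the entropy map of $\sigma$ as their exponent.
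\end{enumerate}
This is an instance of Y.~Kifer's criterion \cite{Ki90}, in the form of \cite[Theorem~C]{CRL11}. Its hypotheses are the upper semi-continuity of entropy, the uniqueness in \ref{S3}, and the formula $P(\sigma,\Phi)=\lim\frac1n\log\sum_{\omega\in\sigma^{-n}(\tau_n)}e^{S_n\Phi(\omega)}$.

\subsection{Uniqueness of the minimizer}

\begin{proposition}\label{prop:unique}
Let $\phi$ have summable variation. Then $I_\phi$ has a unique zero $\mu_\phi$, and $C^{-1}m\le\mu_\phi\le Cm$ for some $C\ge1$ and some eigenmeasure $m\in\PP(X)$ of $\LL_\phi^*$. If the branch set is negligible, then $\mu_\phi$ is the unique equilibrium state of $\phi$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:coding}~(ii), $\Phi:=\phi\circ\pi$ has summable variation on $\Sigma$. Let $\tmu$ be its equilibrium state and $\widetilde m$ the eigenmeasure from \ref{S3}. By Theorem~\ref{thm:lift}, $\hP(\phi)=P(\sigma,\Phi)$, and the maximizers of $\hh+\int\phi$ are exactly the projections of the equilibrium states of $\Phi$. So $\mu_\phi:=\pi_*\tmu$ is the only zero of $I_\phi$. By \eqref{eq:fiber}, the transfer operator of $\Phi$ maps $g\circ\pi$ to $(\LL_\phi g)\circ\pi$. Hence $m:=\pi_*\widetilde m$ is an eigenmeasure of $\LL_\phi^*$, and it is comparable to $\mu_\phi$.

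The measure $\mu_\phi$ is ergodic with support $X$. If the branch set is negligible, then $h_{\mu_\phi}(f)=\hh(\mu_\phi)$, so $\mu_\phi$ is an equilibrium state and $P(f,\phi)=\hP(\phi)$. Every equilibrium state is then a zero of $I_\phi$.
\end{proof}

\subsection{Iterated preimages and periodic points}

For $y\in X$, put
\[
\xi_n^y:=\sum_{x\in f^{-n}(y)}\deg_{f^n}(x)\,\delta_{V_n(x)},\qquad\xi_n^{\mathrm{per}}:=\sum_{p\in\Fix(f^n)}\deg_{f^n}(p)\,\delta_{V_n(p)}.
\]

\begin{proposition}\label{prop:pre}
For any points $x_n\in X$, the sequence $(\xi_n^{x_n})$ has exponent $\hh$.
\end{proposition}

\begin{proof}
Choose $\tau_n\in\pi^{-1}(x_n)$. By \eqref{eq:fiber}, $\xi_n^{x_n}$ is the image of the measure in \ref{S4} under $\pi_*\colon\PP(\Sigma)\to\PP(X)$. Apply \ref{E2} and Theorem~\ref{thm:lift}.
\end{proof}

The reduction of periodic points to preimages rests on the following count.

\begin{lemma}\label{lem:fixed}
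Let $U\in\U_0$ and $n\in\N$. If $W$ is a pullback of $U$ under $f^n$ with $\overline W\subseteq U$, then
\[
\sum_{p\in W\cap\Fix(f^n)}\deg_{f^n}(p)=\deg(f^n|_W).
\]
\end{lemma}

\begin{proof}
Put $g:=f^n$. We build a tree of sets with root $W$, in which each $A$ is a pullback of $g(A)$ under $g$ and satisfies $\overline A\subseteq g(A)$. The children of $A$ are the pullbacks $A'$ of $A$ under $g$ that meet $A$. For such $A'$, the set $\overline{A'}$ is connected and lies in the compact set $g^{-1}(\overline A)\subseteq g^{-1}(g(A))$. It meets the component $A$ of $g^{-1}(g(A))$, so $\overline{A'}\subseteq A=g(A')$. Thus the construction can be continued, and $A\cap g^{-1}(A)$ is the disjoint union of the children of $A$.

Counting the preimages in $A$ of a point of $A$, we find that $\deg(g|_A)$ is the sum of $\deg(g|_{A'})$ over the children $A'$. So each generation consists of disjoint sets whose degrees add up to $\deg(g|_W)$, and every set has a child. In particular, the tree has finitely many infinite branches, and from some generation on each set lies on exactly one branch.

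Along a branch $W=A_1\supseteq A_2\supseteq\cdots$ we have $A_k\in\U_{kn}$, $\overline{A_{k+1}}\subseteq A_k$, and $g(A_{k+1})=A_k$. By expansion, the sets $A_k$ shrink to a point $p$, and $g(p)=p$. For large $k$, the point $p$ is its only preimage in $A_k$, so $\deg(g|_{A_k})=\deg_g(p)$. Distinct branches give distinct points. Conversely, a fixed point of $g$ in $A$ lies in $A\cap g^{-1}(A)$, and hence in a child of $A$. So every fixed point in $W$ comes from a branch.
\end{proof}

\begin{proposition}\label{prop:per}
The sequence $(\xi_n^{\mathrm{per}})$ has exponent $\hh$.
\end{proposition}

\begin{proof}
Put $r_n:=\frac1n\sum_{j=1}^n\Delta_j$, so that $r_n\to0$. If $x,x'\in X$ lie in one member of $\U_n$, then $D(V_n(x),V_n(x'))\le r_n$. Let $n$ be so large that $\Delta_n<\delta_0/2$.

\emph{Upper bound.} Fix a point $y_U\in U\cap X$ for each $U\in\U_0$. Given $p\in\Fix(f^n)$, take $U\in\U_0$ containing $\overline B(p,\delta_0)$. The pullback $W$ of $U$ under $f^n$ that contains $p$ satisfies $\overline W\subseteq U$. By Lemma~\ref{lem:fixed}, the fixed points of $f^n$ in $W$ have the same total multiplicity as the preimages of $y_U$ in $W$. Hence, for each Borel set $A\subseteq\PP(X)$,
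\[
\xi_n^{\mathrm{per}}(A)\le\sum_{U\in\U_0}\xi_n^{y_U}(A^{r_n}).
\]
The upper bound follows from Proposition~\ref{prop:pre} and \ref{E4}.

\emph{Lower bound.} Fix $y\in X$, a set $U\in\U_0$ containing $\overline B(y,\delta_0)$, and $l\in\N$ with $f^l(B(y,\delta_0/2)\cap X)=X$. Let $n>l$. For each $x'\in f^{-(n-l)}(y)$, choose $x\in B(y,\delta_0/2)\cap X$ with $f^l(x)=x'$. Then $x'\mapsto x$ is injective, and
\[
\deg_{f^n}(x)\ge\deg_{f^{n-l}}(x'),\qquad D(V_n(x),V_{n-l}(x'))\le\frac{l\diam X}{n}.
\]
The pullback of $U$ under $f^n$ that contains $x$ has its closure in $U$. Applying Lemma~\ref{lem:fixed} to these pullbacks, we get
\[
\xi_{n-l}^y(A)\le\xi_n^{\mathrm{per}}(A^{r_n'}),\qquad r_n':=r_n+\frac{l\diam X}n.
\]
The lower bound follows from Proposition~\ref{prop:pre} and \ref{E4}.
\end{proof}

\subsection{Arbitrary weights}

\begin{proposition}\label{prop:weights}
Let $\xi_n$ be $\xi_n^{x_n}$ or $\xi_n^{\mathrm{per}}$. Let $\xi_n^w$ be obtained from $\xi_n$ by replacing $\deg_{f^n}$ with a weight $1\le w_n\le\deg_{f^n}$. Then for each open set $\G$,
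\begin{equation}\label{eq:weights}
\liminf_{n\to\infty}\frac1n\log\xi_n^w(\G)\ge\sup_{\mu\in\G}h_\mu(f)=\sup_\G\bh.
\end{equation}
If $\bh=\hh$, then $(\xi_n^w)$ has exponent $\hh$.
\end{proposition}

\begin{proof}
Let $\mu\in\G$ be invariant, and let $a>\int\log\deg_f\dd\mu$. Since $\log\deg_f$ is upper semi-continuous, the set $\G':=\{\nu\in\G:\int\log\deg_f\dd\nu<a\}$ is an open neighborhood of $\mu$. If $V_n(x)\in\G'$, then $\deg_{f^n}(x)<e^{na}$. Hence $\xi_n^w(\G)\ge e^{-na}\xi_n(\G')$. By Propositions~\ref{prop:pre} and~\ref{prop:per}, the left side of \eqref{eq:weights} is at least $\hh(\mu)-a$. Letting $a$ decrease to $\int\log\deg_f\dd\mu$ proves \eqref{eq:weights}. The last assertion follows because $\xi_n^w\le\xi_n$.
\end{proof}

\subsection{Proof of the large deviation principles}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
By Propositions~\ref{prop:pre}, \ref{prop:per}, and~\ref{prop:weights} and Theorem~\ref{thm:usc}, the sums with weights $w_n$ have exponent $\hh$ in both cases of the theorem. Since $S_n\phi(x)=n\int\phi\dd V_n(x)$, rule \ref{E3} shows that $Z_n\Omega_n$ and $Z_n(x_n)\Omega_n(x_n)$ have exponent $\Psi(\mu):=\hh(\mu)+\int\phi\dd\mu$. The maximum of $\Psi$ is $\hP(\phi)$. So \ref{E1} gives the growth of the normalizing sums and the large deviation principles for periodic points and preimages.

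Let $\LL_\phi^*m=\lambda m$; such $m\in\PP(X)$ and $\lambda>0$ exist by the Schauder--Tychonoff theorem. For each Borel set $A\subseteq\PP(X)$,
\[
\lambda^n\,\Xi_n(A)=\int\sum_{x\in f^{-n}(y),\ V_n(x)\in A}\deg_{f^n}(x)e^{S_n\phi(x)}\dd m(y).
\]
The integral lies between the values of the integrand at two points, which depend on $n$ and $A$. The bounds for preimages hold for every sequence of base points. Hence $(\lambda^n\Xi_n)$ has exponent $\Psi$, and \ref{E1} gives the large deviation principle for $(\Xi_n)$.

For the statement on convex sets we argue as in \cite{CRL11,LS24}. Let $\mu'\in\G$ and $\mu\in\overline\G$ be invariant. Then $(1-t)\mu+t\mu'\in\G$ for $t\in(0,1)$, and $I_\phi$ is finite and affine on $\M(X,f)$. Letting $t\to0$ gives $\inf_\G I_\phi=\inf_{\overline\G}I_\phi$, so the lower and upper bounds coincide. This proves (i).

Now let $\phi$ have summable variation. Proposition~\ref{prop:unique} gives the assertions on $\mu_\phi$. It also shows that $(V_n)_*\mu_\phi$ is comparable, uniformly in $n$, to $(V_n)_*m$ for some eigenmeasure $m$, so (i) holds for it. On a closed set that avoids $\mu_\phi$, the lower semi-continuous function $I_\phi$ has a positive infimum, so the masses of that set tend to $0$. This gives the convergence to $\delta_{\mu_\phi}$, and with it the convergence of the barycenters.
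\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The proof of Theorem~\ref{thm:ldp}~(i) used negligibility only through the identity $\bh=\hh$. So (i) implies (iii).

Assume (iii), and put $a_n:=\inf_{x\in X}\sum_{y\in f^{-n}(x)}e^{S_n\phi(y)}$. Taking $w_n=1$, we see that $\frac1n\log a_n\to\hP(\phi)$. Fix $n$. The map $f^n|_X$ is open. So each $x\in X$ has a neighborhood and a number $\delta_x>0$ such that every point of the neighborhood has a $\delta_x$-separated set of preimages under $f^n$ on which the sum of $e^{S_n\phi}$ is at least $a_n/2$. By compactness, a single $\delta>0$ works on all of $X$. Choosing such preimages $k$ times in succession yields a set that is $\delta$-separated for $\rho_{kn}$ and on which the sum of $e^{S_{kn}\phi}$ is at least $(a_n/2)^k$. Hence $P(f,\phi)\ge\frac1n\log(a_n/2)$. Letting $n\to\infty$ gives $P(f,\phi)\ge\hP(\phi)$. The opposite inequality follows from the variational principle, so (ii) holds.

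Finally, $\bh$ is concave, being the envelope of an affine function. Statement (ii) says that the upper semi-continuous concave functions $\bh$ and $\hh$ have the same Legendre transform. Therefore it implies (i).
\end{proof}

\section{A branch set that is not negligible}\label{sec:example}

The space below is obtained by gluing circles along the preimages of a closed set of positive measure, in the manner of T.~Laakso's spaces \cite{La00}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $T$ be the doubling map on $\T=\R/\mathbb Z$. Fix $\gamma\in(1,2)$ with $\log\gamma\le\varepsilon$, and an integer $L\ge2$ such that
\begin{equation}\label{eq:gamma}
\gamma^{-1}+\sum_{k\ge1}\gamma^{-kL}\le1.
\end{equation}
Let $(\theta_k)_{k\ge1}$ be dense in $\T$ with $\theta_1=0$, and let $J_k$ be the open arc of length $2^{-kL}$ centered at $\theta_k$. The set $O:=\bigcup_kJ_k$ is open and dense, and its measure is at most $1/3$. Put $K:=\T\setminus O$ and $\kappa(\theta):=\dist(\theta,K)$. Define
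\begin{gather*}
X:=\bigl\{(\theta,t_0,t_1,\dots)\in\T\times[-1,1]^{\N_0}:|t_n|=\kappa(T^n\theta)\text{ for all }n\bigr\},\\
f(\theta,t_0,t_1,\dots):=(T\theta,t_1,t_2,\dots).
\end{gather*}
The space $X$ is compact for the metric $\rho:=\dist(\theta,\theta')+\sum_n4^{-n}|t_n-t'_n|$.

\emph{Step 1: $f$ is a branched covering.} The preimages of $(\theta,t)$ are the points $(\theta',\pm\kappa(\theta'),t)$ with $T\theta'=\theta$. Over a short closed arc in $O$, the two signs give two disjoint sheets on which $f$ is injective. Over $K$ the two sheets meet, and there the local degree is $2$ because $O$ is dense. Thus $f$ is a finite branched covering of degree $4$, and $B_f=\{\theta\in K\}$.

\emph{Step 2: the axioms.} Let $J$ be an open arc or the whole circle. The set $E(J):=\{n:T^nJ\cap K=\emptyset\}$ is finite. For $s\in\{+,-\}^{E(J)}$, let $X(J,s)$ be the set of points with $\theta\in J$ and with $t_n$ of sign $s_n$ for each $n\in E(J)$. These open sets partition $\{\theta\in J\}$.

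The set $X(J,s)$ is the union of the connected sets $\{(\theta,(s'_n\kappa(T^n\theta))_n):\theta\in J\}$, where $s'$ runs over the sign sequences that extend $s$. Two of these intersect if their sign sequences differ in one place only. So those with $s'_n=+$ for all large $n$ have a connected union, and this union is dense in $X(J,s)$. Hence $X(J,s)$ is connected; in particular, so is $X$.

The function $\kappa\circ T^n$ is $2^n$-Lipschitz, and it vanishes somewhere in $J$ when $n\notin E(J)$. So $|t_n-t_n'|\le2^{n+1}|J|$ on $X(J,s)$ for every $n$, and $\diam X(J,s)\le5|J|$. Thus these sets form a basis, and $X$ is locally connected. Let $\U_0$ consist of the sets $X(J,s)$ over two proper arcs that cover $\T$. Each member of $\U_n$ is connected and lies over an arc of length at most $2^{-n}$, so $\Delta_n\le5\cdot2^{-n}$. Also $f^n(X(J,s))=X$ once $T^nJ=\T$. Therefore $f$ is a coarse expanding system with $W_0=W_1=X$.

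\emph{Step 3: points with few preimages.} Let $N_n(\theta):=\card\{0\le j<n:T^j\theta\in O\}$ and $A_n:=\int_\T2^{N_n}\dd\theta$. We show by induction that $A_n\le\gamma^n$. Clearly $A_0=1$. On $K$ we have $N_n=N_{n-1}\circ T$, so $K$ contributes at most $A_{n-1}$ to $A_n$. Put $\ell:=kL$. If $\ell\le n$, then $N_n\le\ell+N_{n-\ell}\circ T^\ell$, and $T^\ell$ maps $J_k$ bijectively onto the circle minus a point. So $J_k$ contributes at most $2^\ell2^{-\ell}A_{n-\ell}$. If $\ell>n$, then $J_k$ contributes at most $2^{n-\ell}\le\gamma^{n-\ell}$. By \eqref{eq:gamma}, we conclude that $A_n\le\gamma^n$.

A point over $\theta$ has $\sum_{T^n\theta'=\theta}2^{N_n(\theta')}$ distinct preimages under $f^n$, and the mean of this number over $\theta$ is $2^nA_n$. So there are points $x_n\in X$ with
\begin{equation}\label{eq:few}
\card f^{-n}(x_n)\le(2\gamma)^n.
\end{equation}

\emph{Step 4: conclusion.} Apply \eqref{eq:weights} to these points with $w_n=1$ and $\G=\PP(X)$. By \eqref{eq:few}, we obtain
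\[
h_{\mathrm{top}}(f)\le\log(2\gamma)\le\log2+\varepsilon.
\]
On the other hand, $\xi_n^{x_n}$ has mass $4^n$, so $\max\hh=\hP(0)=\log4>\log(2\gamma)$ by Proposition~\ref{prop:pre}. Hence $\bh\ne\hh$.

The point $p:=(0,\kappa(0),\kappa(0),\dots)$ is fixed and lies outside $B_f$, so $\bh(\delta_p)=\hh(\delta_p)=0$. Thus $I_0(\delta_p)=\log4$, whereas $h_{\mathrm{top}}(f)-\bh(\delta_p)\le\log(2\gamma)$. Finally, let $\phi=0$ and $w_n=1$. By \eqref{eq:weights} and \eqref{eq:few}, every neighborhood $\G$ of $\delta_p$ satisfies
\[
\liminf_{n\to\infty}\frac1n\log\Omega_n(x_n)(\G)\ge-\log(2\gamma).
\]
Since $I_0$ is lower semi-continuous, its infimum on a small closed neighborhood of $\delta_p$ exceeds $\log(2\gamma)$. The upper bound with rate function $I_0$ fails on that neighborhood.
\end{proof}

\begin{remark}
A branched covering of a closed surface has a finite branch set, so $\bh=\hh$ for all coarse expanding systems on closed surfaces. We do not know whether this identity can fail on a closed manifold of dimension at least $3$.
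\end{remark}

\end{document}
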